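\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[bookmarks,breaklinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bu}{\bullet}
\newcommand{\bK}{\overline{K}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: #2\par\nopagebreak\noindent}

\begin{document}

\begin{center}
{\LARGE\bf Generalised imaginaries and dimension shifting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

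\begin{abstract}
Sustretov classified the connected definable groupoids bounded by an
Abelian group, up to Morita equivalence, by a second Galois cohomology
group. I deduce this theorem from the classification of torsors in degree
one, by dividing the product of the conjugates of a groupoid torsor by the
action of the groupoid. No $2$-cocycles or group extensions are needed.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $K$ be a set of parameters in a theory that eliminates imaginaries.
Poizat \cite{poizat} showed that the group $G_K$ of elementary
permutations of $\bK=\acl(K)$ over $K$ behaves like an absolute Galois
group, and Pillay \cite{pillay} showed that first cohomology classifies
definable torsors, as it does over a field. Hrushovski \cite{hru} later
attached generalised imaginary sorts to definable groupoids. Such a sort
is a torsor of the groupoid, and the groupoid is called eliminable if the
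theory has a $K$-definable torsor for it already.

Sustretov \cite{sus} recognised these sorts as an obstruction to
interpreting certain Zariski geometries in an algebraically closed field.
His main theorem \cite[Theorem~3.3]{sus} says that the connected groupoids
which are bounded by an Abelian group $A$ and become trivial over $\bK$
are classified by $H^2(G_K,A(\bK))$, the eliminable ones having class
zero. His proof extracts a $2$-cocycle from isomorphisms between the
conjugates of a torsor and follows it through each change of data. It
returns from cocycles to groupoids by way of group extensions, and it
compares the two constructions using bitorsors and Hrushovski's notion of
equivalence.

In this article I prove the theorem (Theorem~\ref{main}) by lowering the
degree. A torsor of a groupoid $X_\bu$ defined over $\bK$ has finitely many
conjugates, indexed by a $K$-definable set $S$. Their fibre product is
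defined over $K$, and its set of $X_\bu$-orbits is an ordinary torsor $T$
under the group $A^S/A$. This one torsor answers all the questions. The
groupoid is Morita equivalent to the action groupoid of $A^S$ on $T$, and a
$K$-point of $T$ is a $K$-definable torsor of $X_\bu$. As $S$ grows, the
groups $A^S(\bK)$ exhaust an acyclic module, so the classes of the torsors
$T$ in degree one are exactly the elements of $H^2(G_K,A(\bK))$. This
textbook acyclicity (Proposition~\ref{shift}) is the only result of
substance that is quoted without proof.

The ingredients have a history. The classification of Abelian gerbes by
$H^2$ is due to Giraud \cite[IV.3.4]{giraud}, and the action groupoid of
$T$ is an instance of his gerbe of liftings. One can prove Giraud's theorem
by embedding the coefficients in an injective sheaf and shifting dimension;
see \cite[\S12.2]{olsson}. Pushing forward along a finite cover in order to
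present a stack as a quotient is also a known device \cite[\S2]{ehkv}.
Injective sheaves are not available among definable groups. My contribution
is to observe that the groups $A^S$ and an explicit fibre product can take
their place, and that the definable theorem then follows at once.

Two hypotheses which are used in the proof in \cite{sus} are spelt out
here. The identification of the automorphism groups with $A$ is part of the
data, and the requirement that torsors split over $\bK$ covers the torsors
of $A$ itself. Section~\ref{sec:examples} shows that the theorem is false
if either is dropped. References to \cite{sus} are to the arXiv text, which
I have not compared with the journal version.

\section{Generalised imaginaries}

\subsection{Groupoids and torsors}

I work in a monster model $\mathcal U$ of a complete theory with
elimination of imaginaries. Thus quotients by definable equivalence
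relations are definable, and so is the set of maps from a finite set to a
definable set. A definable set invariant under $\Aut(\mathcal U/K)$ is
$K$-definable. An \emph{$L$-point} is an element of $\dcl(L)$. Fix a
$K$-definable Abelian group $A$, written additively.

\begin{defn}[Groupoid bounded by $A$]
\label{band}
A groupoid $X_\bu$, with objects $X_0$ and arrows $X_1$, is
\emph{connected} if $X_0$ and all the sets $\Mor(x,y)$ are non-empty. An
\emph{$A$-groupoid} is a connected $K$-definable groupoid with a
$K$-definable family of isomorphisms $\iota_x\colon A\to\Mor(x,x)$ such
that $f\circ\iota_x(\alpha)=\iota_y(\alpha)\circ f$ for all
$f\in\Mor(x,y)$ and $\alpha\in A$.
\end{defn}

\begin{defn}[Torsors]
An \emph{$X_\bu$-set} is a definable set $P$ with a definable anchor map
$a\colon P\to X_0$ and a definable action of $X_\bu$, in which
$f\in\Mor(x,y)$ maps $a^{-1}(x)$ to $a^{-1}(y)$. It is a \emph{torsor} if
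it is non-empty and for all $p,q\in P$ there is exactly one arrow $f$ with
$f\cdot p=q$. A torsor is \emph{split over $L$} if it has an $L$-point. The
groupoid is \emph{eliminable over $L$} if it has an $L$-definable torsor,
and \emph{eliminable} if this holds for $L=K$.
\end{defn}

A map of torsors that respects anchors and actions is necessarily an
isomorphism. Torsors under an Abelian group $B$ are the case of one object;
for these I write the action as $\beta+t$, and the difference of two points
as $t-t'\in B$.

\begin{defn}[Action groupoid]
Let $C\supset A$ be a $K$-definable Abelian group and $T$ a $K$-definable
$C/A$-torsor. The $A$-groupoid $X(T)_\bu$ has $T$ as its set of objects.
The arrows from $t$ to $t'$ are the elements of the coset $t-t'\subset C$,
composition is addition, and $\iota_t$ is the identity map of $A$.
\end{defn}

\begin{defn}[Bundles]
Let $C\supset A$ be a definable Abelian group. A \emph{$C$-bundle} on an
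$A$-groupoid $X_\bu$ is an $X_\bu$-set $\Pi$ with a definable action of $C$
that commutes with the arrows, makes each fibre $a^{-1}(x)$ a $C$-torsor,
and satisfies $\iota_x(\alpha)\cdot\pi=\alpha+\pi$ for $\alpha\in A$ and
$\pi\in a^{-1}(x)$.
\end{defn}

Every $X_\bu$-torsor is an $A$-bundle, with $A$ acting through $\iota$.
Hence, given torsors $P_s$ indexed by a non-empty finite set $S$, their
fibre product
\[
\{\,(p_s)_{s\in S}\mid p_s\in P_s,\text{ and all the $p_s$ have the same
anchor}\,\}
\]
is an $A^S$-bundle, where $A\subset A^S$ is the subgroup of constant maps.

\subsection{Morita equivalence}

\begin{defn}[Morita equivalence]
A \emph{Morita morphism} $F\colon Z_\bu\to X_\bu$ of $A$-groupoids is a
$K$-definable fully faithful functor that is surjective on objects and
satisfies $F(\iota_z(\alpha))=\iota_{F(z)}(\alpha)$. Two $A$-groupoids are
\emph{Morita equivalent} if they receive Morita morphisms from a common
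third one.
\end{defn}

The relation is transitive, because the fibre product of two Morita
morphisms with the same target maps to both sources by Morita morphisms. An
$X_\bu$-torsor $P$ pulls back along $F$ to the $Z_\bu$-torsor
$F^*P=Z_0\times_{X_0}P$, on which $g\in\Mor(z,z')$ acts by
$(z,p)\mapsto(z',F(g)\cdot p)$.

\begin{prop}
\label{orbits}
Let $\Pi$ be a $C$-bundle on $X_\bu$, and let $T$ be its set of
$X_\bu$-orbits.
\begin{enumerate}
\item Each orbit is an $X_\bu$-torsor, and $T$ is a $C/A$-torsor.
\item If $C$ and $\Pi$ are $K$-definable, then $X_\bu$ is Morita equivalent
to $X(T)_\bu$.
\end{enumerate}
\end{prop}

\begin{proof}
An arrow fixing a point of $\Pi$ is some $\iota_x(\alpha)$, and $\alpha=0$
because $C$ acts freely. So $X_\bu$ acts freely, and its orbits are
torsors. Since $X_\bu$ is connected, every orbit meets a given fibre
$a^{-1}(x)$ in exactly one $A$-orbit. Thus $T\cong a^{-1}(x)/A$ as a
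$C$-set, which proves~(1).

For (2), let $Z_0=\Pi$ and
\[
\Mor(\pi,\pi')=\{\,(f,\gamma)\in\Mor(a(\pi),a(\pi'))\times C\mid
f\cdot\pi=\gamma+\pi'\,\},
\]
with coordinatewise composition and
$\iota_\pi(\alpha)=(\iota_{a(\pi)}(\alpha),\alpha)$. Each $f$ occurs with
exactly one $\gamma$, since the fibres are $C$-torsors. An element $\gamma$
occurs if and only if the orbits of $\pi$ and $\pi'$ satisfy
$[\pi]=\gamma+[\pi']$, and then with exactly one $f$, by~(1). So the two
projections $Z_\bu\to X_\bu$ and $Z_\bu\to X(T)_\bu$ are Morita morphisms.
\end{proof}

\section{Galois cohomology}

The stabilisers of finite tuples from $\bK$ form a base of neighbourhoods
of the identity in the profinite group $G_K$. By compactness, for every
locally constant function $\varphi$ on $G_K$ there is such a tuple $b$ for
which $\varphi(\tau)$ depends only on $\tau b$.

For a finite tuple $b$ from $\bK$, let $S_b$ be its finite $G_K$-orbit, and
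put
\[
B_b=A^{S_b}/A .
\]
This is a $K$-definable group. If $b'$ extends $b$, the projection
$S_{b'}\to S_b$ gives an inclusion $B_b\subset B_{b'}$. Let $M=A(\bK)$, and
let $I$ be the module of locally constant maps $G_K\to M$, as in
Proposition~\ref{shift}.

\begin{lemma}
\label{union}
The $G_K$-module $I/M$ is the directed union of the modules $B_b(\bK)$.
\end{lemma}

\begin{proof}
Send $\xi\in A^{S_b}(\bK)=M^{S_b}$ to the map $\tau\mapsto\xi(\tau b)$.
These embeddings into $I$ are equivariant and compatible, and they exhaust
$I$ by the observation above. Finally $B_b(\bK)=M^{S_b}/M$, because a coset
defined over $\bK$ contains a unique map vanishing at $b$, which is then
defined over $\bK$ too.
\end{proof}

The splitting hypothesis of the theorem is the following.
\begin{equation}
\text{Every $\bK$-definable $A$-torsor is split over $\bK$.}\tag{S}
\end{equation}
This is the splitting requirement of \cite{sus} for the trivial groupoid,
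which has one object and group $A$. It is automatic if $A$ is finite or if
$\bK$ is a model.

\begin{lemma}
\label{iso}
Assume \textup{(S)}. Any two $\bK$-definable torsors $P,Q$ of an
$A$-groupoid are isomorphic over $\bK$.
\end{lemma}

\begin{proof}
By Proposition~\ref{orbits}(1), the orbits on $P\times_{X_0}Q$ form a
torsor under $A^2/A\cong A$. By (S), some orbit is $\bK$-definable. It is a
torsor, so it projects isomorphically onto both $P$ and $Q$.
\end{proof}

\begin{thm}[Sustretov]
\label{main}
Let $A$ be a $K$-definable Abelian group satisfying \textup{(S)}. There is
a bijection $X_\bu\mapsto\cl(X_\bu)$ from the set of Morita equivalence
classes of $A$-groupoids eliminable over $\bK$ onto $H^2(G_K,A(\bK))$. Such
a groupoid is eliminable if and only if $\cl(X_\bu)=0$.

Each of these Morita classes contains a groupoid whose $\bK$-definable
torsors are all split over $\bK$. So the same bijection holds if only such
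groupoids are admitted.
\end{thm}

\begin{proof}
By Proposition~\ref{shift}, I may replace $H^2(G_K,M)$ with
$H^1(G_K,I/M)$.

\step{1}{define the class.}
Let $P$ be an $X_\bu$-torsor definable over $Kb$, with $b$ from $\bK$.
Substituting $s\in S_b$ for $b$ gives a $K$-definable family of torsors
$P_s$. Let $\Pi_b(P)$ be their fibre product and $T_b(P)$ its set of
orbits, a $K$-definable $B_b$-torsor. By Lemma~\ref{iso} there are
$\bK$-definable isomorphisms $\varphi_s\colon P\to P_s$, so the orbit
$\{(\varphi_s(p))_s\mid p\in P\}$ is a $\bK$-point of $T_b(P)$. Thus
$T_b(P)$ has a class in $H^1(G_K,B_b(\bK))$, that of the cocycle
$\sigma\mapsto\sigma t-t$ for any $\bK$-point $t$
(Proposition~\ref{degree-one}). Let $\cl(X_\bu)$ be its image in
$H^1(G_K,I/M)$.

\step{2}{the class depends only on the Morita class of $X_\bu$.}
A $K$-definable equivariant map of torsors sends $t$ to a point with the
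same cocycle, so it is enough to exhibit such maps. If $b'$ extends $b$,
repeating coordinates gives $\Pi_b(P)\to\Pi_{b'}(P)$, and hence a
$B_b$-equivariant map $T_b(P)\to T_{b'}(P)$. So $b$ may be lengthened at
will.

Let $F\colon Z_\bu\to X_\bu$ be a Morita morphism, and let $Q$ be any
$\bK$-definable $Z_\bu$-torsor; one example is $F^*P$. Lemma~\ref{iso}
gives a $\bK$-definable map $\psi\colon Q\cong F^*P\to P$, which is
equivariant along $F$. Lengthen $b$ until $Q$ and $\psi$ are defined over
$Kb$. The conjugates of $\psi$ then give a $K$-definable map
$\Pi_b(Q)\to\Pi_b(P)$, and hence a $B_b$-equivariant map
$T_b(Q)\to T_b(P)$. Taking $F$ to be the identity shows that the class does
not depend on $P$. The general case gives $\cl(Z_\bu)=\cl(X_\bu)$.

\step{3}{injectivity.}
Suppose $\cl(X_\bu)=\cl(Y_\bu)$, computed from torsors $P$ and $Q$. The two
cocycles differ by the coboundary of an element of $I/M$, which lies in
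$B_b(\bK)$ once $b$ is long enough. Then $T_b(P)\cong T_b(Q)$ over $K$ by
Proposition~\ref{degree-one}. By Proposition~\ref{orbits}(2), both $X_\bu$
and $Y_\bu$ are Morita equivalent to the action groupoid of this torsor.

\step{4}{surjectivity.}
A continuous cocycle $G_K\to I/M$ has finite image, so it takes values in
some $B_b(\bK)$. By Proposition~\ref{degree-one}, it comes from a
$K$-definable $B_b$-torsor $T$ with a $\bK$-point. For $s\in S_b$ let
$P_s=T\times A$, anchored by the first projection, and let an arrow
$\gamma\colon t\to t'$ of $X(T)_\bu$ act by
\[
(t,\alpha)\mapsto(t',\alpha+\gamma(s)).
\]
Evaluation at $s$ maps each coset of $A$ in $A^{S_b}$ bijectively onto $A$,
so $P_s$ is a torsor. These torsors are the conjugates of $P=P_b$, and
$\Pi_b(P)=T\times A^{S_b}$. The map $(t,\xi)\mapsto\xi+t$ is
$A^{S_b}$-equivariant and constant on $X(T)_\bu$-orbits, so it induces an
isomorphism $T_b(P)\cong T$ over $K$. Hence $\cl(X(T)_\bu)$ is the given
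class. Moreover, every $\bK$-definable torsor of $X(T)_\bu$ is split, by
(S) applied to its fibre over a $\bK$-point of $T$. This gives the last
assertion of the theorem.

\step{5}{eliminability.}
If $P$ is $K$-definable, take $b$ empty; then $B_b=0$ and $\cl(X_\bu)=0$.
Conversely, if $\cl(X_\bu)=0$, then for $b$ long enough $T_b(P)$ has class
zero in $H^1(G_K,B_b(\bK))$, and so has a $K$-point. That point is a
$K$-definable orbit on $\Pi_b(P)$, and orbits are $X_\bu$-torsors.
\end{proof}

\begin{rem}
For arbitrary $A$, the same proof shows that $H^2(G_K,A(\bK))$ classifies
pairs $(X_\bu,P)$, where $P$ is a $\bK$-definable torsor isomorphic over
$\bK$ to each of its conjugates. Here two pairs are identified if a Morita
equivalence pulls their torsors back to $\bK$-isomorphic ones. Indeed, the
isomorphisms that Lemma~\ref{iso} supplied in Steps~1 and~2 are now given.
In Step~3, the equivalence of Proposition~\ref{orbits} pulls back both $P$
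and the torsor $T\times A$ of Step~4 to $\Pi_b(P)\times A$. In Step~4, a
$\bK$-point of $T$ is an orbit projecting isomorphically onto every $P_s$.
\end{rem}

\section{Examples}
\label{sec:examples}

Nothing above depends on this section. It shows that
Definition~\ref{band} and condition (S) are needed for the statement of
\cite[Theorem~3.3]{sus} to hold.

\subsection{The identification with $A$}

Definition~2.3 of \cite{sus} asks only that each $\Mor(x,x)$ be isomorphic
to $A$ over some parameters, although the proof there uses a fixed,
Galois-equivariant identification. In the theory of algebraically closed
fields take $K=\mathbb R$ and $A=\Z/3\Z$, so that $H^2(G_K,A)=0$. The
one-object groupoids with groups $\Z/3\Z$ and $\mu_3$ both satisfy the
weaker definition, but they are not Morita equivalent over $K$. For every
object of the middle groupoid would give an isomorphism
$\Z/3\Z\cong\mu_3$. By commutativity it would be the same one for all
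objects, hence $K$-definable, whereas $\mu_3$ has only one real point.

Morita morphisms must also respect the identification. Otherwise
$\gamma\mapsto-\gamma$ would identify $X(T)_\bu$ with the action groupoid
of the opposite torsor, and so each class with its negative. For
$K=\mathbb Q_p$ and $A=\mu_3$ this would leave at most two Morita classes,
while $H^2(G_K,\mu_3)\cong\Z/3\Z$ \cite[Chapter~VII]{nsw}.

\subsection{The splitting condition}

It is not enough to impose splitting on the torsors of each groupoid
separately. Let $V$ be an infinite $\mathbb F_2$-vector space with a
predicate for a subspace $A$ of index two, and let $D$ be a further sort
with two elements and no structure. Add imaginaries and take
$K=\emptyset$. The theory is stable, and algebraic closure in $V$ is linear
span. So $A(\bK)=0$ and $H^2(G_K,A(\bK))=0$.

Define an $A$-groupoid by $X_0=D$, $\Mor(x,x)=A$ and
$\Mor(x,y)=V\setminus A$ for $x\ne y$, with addition as composition. It is
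eliminable over $\bK$, since the arrows with a given source form a torsor.
Each $v\in V$ labels exactly one arrow out of each object, so every
$X_\bu$-torsor $P$ is also a $V$-torsor.

\emph{Every $\bK$-definable torsor $P$ is split over $\bK$.} Take $p\in P$,
definable over $\bK$ and a finite subspace $W\subset V$. Let $(p',W')$ be
an independent realisation of the type of $(p,W)$ over $\bK$. The vector
$p-p'$ is algebraic over $W\cup W'$, so it equals $w+w'$ with $w\in W$ and
$w'\in W'$. Then $w+p=w'+p'$ lies in $\acl(W)\cap\acl(W')=\bK$.

\emph{The groupoid is not eliminable.} Suppose $P$ is a $K$-definable
torsor, and fix $\alpha\in A\setminus\{0\}$. Let $\tau$ be the automorphism
that fixes $A$ and $D$ pointwise and adds $\alpha$ to each vector outside
$A$. Let $\omega$ fix $V$ pointwise and exchange the elements of $D$. Put
$\lambda(p)=\tau p-p\in V$. Since $\tau$ and $\omega$ commute,
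$\lambda(\omega p)=\lambda(p)$. But $\omega p$ and $p$ have different
anchors, so $\omega p=v+p$ with $v\notin A$. This gives
$\lambda(\omega p)=\lambda(p)+\alpha$, a contradiction.

Replacing $D$ with two $K$-points gives a second groupoid, which is
eliminable and is isomorphic to the first over $\bK$. The two are not
Morita equivalent, because a $K$-definable torsor can be carried across an
equivalence: pull it back along one morphism, and divide by the arrows that
the other sends to identities. So there are at least two classes of
groupoids with all torsors split, although $H^2$ vanishes.

\appendix

\section{Group cohomology}

Cohomology of profinite groups is taken with continuous cochains and
discrete coefficients.

\begin{prop}[Dimension shifting, {\cite[Chapter~I, \S3]{nsw}}]
\label{shift}
Let $G$ be a profinite group and $M$ a discrete $G$-module. Let $I$ be the
group of locally constant maps $G\to M$, with the action
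$(\sigma\varphi)(\tau)=\sigma(\varphi(\sigma^{-1}\tau))$, and embed $M$ in
$I$ as the constant maps. Then $H^n(G,I)=0$ for $n\geq1$. Consequently the
connecting map $H^1(G,I/M)\to H^2(G,M)$ is an isomorphism.
\end{prop}

The next statement is the classical description of torsors, carried over to
definable groups by Pillay \cite{pillay}. I include a proof, since here
$\bK$ need not be a model.

\begin{prop}
\label{degree-one}
Let $B$ be a $K$-definable Abelian group. Send a $K$-definable $B$-torsor
$T$ with a $\bK$-point $t$ to the class of $\sigma\mapsto\sigma t-t$. This
gives a bijection between such torsors, up to $K$-definable isomorphism,
and $H^1(G_K,B(\bK))$. The class is zero if and only if $T$ has a
$K$-point.
\end{prop}

\begin{proof}
The $\bK$-points of $T$ are the points $\beta+t$ with $\beta\in B(\bK)$,
and their cocycles run through exactly one cohomology class. The zero
cocycle occurs if and only if one of these points is fixed by $G_K$, that
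is, is a $K$-point. If $t\in T$ and $t'\in T'$ have the same cocycle, the
isomorphism $\beta+t\mapsto\beta+t'$ is invariant under
$\Aut(\mathcal U/K)$, hence $K$-definable.

Given a continuous cocycle $h$, choose a finite tuple $e$ from $\bK$ such
that $h(\sigma)$ depends only on $\sigma e$, and write
$h_{\sigma e}=h(\sigma)$. On $G_Ke\times B$ identify $(s,\beta)$ with
$(s',\beta')$ when $\beta+h_s=\beta'+h_{s'}$. The cocycle identity reads
$\sigma h_s=h_{\sigma s}-h(\sigma)$, so this equivalence relation is
invariant, hence $K$-definable. The quotient is a $B$-torsor, and its point
$t=[e,0]$ satisfies $\sigma t=[\sigma e,0]=[e,h(\sigma)]=h(\sigma)+t$.
\end{proof}

\end{document}
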